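\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}
\title[Fillings of torus semi-bundles and graph manifolds]{On symplectic fillings of virtually overtwisted torus semi-bundles and graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christian reduced the classification of symplectic fillings of virtually overtwisted torus bundles to that of lens spaces. We extend this reduction to every closed Haken 3-manifold with solvable fundamental group, and in particular to every Sol manifold. Up to deformation, each weak filling of a virtually overtwisted structure on such a manifold is built with round symplectic 1-handles, in one of finitely many ways, from fillings that are already classified. Hence there are finitely many minimal fillings up to diffeomorphism. More generally, for any contact structure of zero twisting on a graph manifold, we reduce the classification of fillings to the universally tight case. The main tool is an extension of Menke's JSJ-type decomposition from thickened tori to cable spaces.
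\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A compact symplectic 4-manifold $(W,\omega)$ is a \emph{weak filling} of a contact 3-manifold $(M,\xi)$ if $\partial W=M$ as oriented manifolds and $\omega|_\xi>0$. Strong, exact and Stein fillings are special cases. Only tight contact structures have fillings, and these are either \emph{universally tight} or \emph{virtually overtwisted}, according to whether they stay tight in the universal cover.

Fillings of virtually overtwisted structures can often be cut into simpler fillings. The tool for this is a theorem of Menke, now in \cite{CM}: if $(M,\xi)$ contains a \emph{mixed torus}, that is, a convex torus between basic slices of opposite sign, then every exact or weak filling results from attaching a round symplectic 1-handle whose belt is that torus. Christian \cite{Ch} used it to reduce the fillings of virtually overtwisted torus bundles to the fillings of a finite list of lens spaces. Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} then reduced all lens spaces to the universally tight ones, whose fillings were classified by Lisca \cite{Li}. Further reductions are known for families of Seifert fibered spaces \cite{CL} and of Legendrian plumbings \cite{CS}. Each of these arguments begins by finding an embedded mixed torus.

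\subsection{Torus bundles and semi-bundles}
Let $N$ be the orientable twisted $I$-bundle over the Klein bottle. A \emph{torus semi-bundle} is a union of two copies of $N$ along their boundaries. Torus bundles and semi-bundles are exactly the closed orientable Haken manifolds with solvable fundamental group \cite{EM}, and they include all closed orientable Sol manifolds.

A semi-bundle is doubly covered by a torus bundle, but this does not bring it within the scope of \cite{Ch}. The cover need not extend over a filling, and a mixed torus in the cover may project to a Klein bottle.

We say that $(M,\xi)$ \emph{reduces to} a list $(M_1,\xi_1),\dots,(M_m,\xi_m)$ of closed, possibly disconnected contact manifolds if two conditions hold.
\begin{itemize}
\item Each entry comes with a fixed finite sequence of round symplectic 1-handle attachments turning $(M_i,\xi_i)$ into $(M,\xi)$.
\item Every weak filling of $(M,\xi)$ is deformation equivalent to the result of performing these attachments on a weak filling of some $(M_i,\xi_i)$.
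\end{itemize}
The list may have repetitions. It may also be empty, in which case $(M,\xi)$ has no weak filling.

We call a contact manifold \emph{elementary} if it is the link of a cyclic or dihedral quotient singularity with its canonical contact structure, or is $S^3$, $S^1\times S^2$ or $\RP^3\#\RP^3$ with its tight contact structure. The fillings of elementary manifolds are classified \cite{El90,Li,BO}.

\begin{theorem}\label{thm:main}
Let $M$ be a torus bundle or a torus semi-bundle, and let $\xi$ be a virtually overtwisted tight contact structure on $M$.
\begin{enumerate}[label=(\Alph*)]
\item $(M,\xi)$ reduces to a finite list of disjoint unions of elementary contact manifolds.
\item $(M,\xi)$ has finitely many minimal weak fillings up to diffeomorphism.
\end{enumerate}
\end{theorem}

\subsection{Graph manifolds}
The reduction applies well beyond solvable manifolds. We say that a closed contact manifold $(M,\xi)$ has \emph{zero twisting} if $M$ can be cut along disjoint tori into Seifert fibered pieces, each of which contains a Legendrian regular fiber whose contact framing equals its fibration framing. The tori need not be incompressible, and there may be none. We will see that every tight torus bundle and semi-bundle has zero twisting.

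\begin{theorem}\label{thm:graph}
Every tight contact manifold of zero twisting reduces to a finite list of universally tight contact manifolds.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For torus bundles, Theorem \ref{thm:main} is in substance the main theorem of \cite{Ch} combined with \cite{ER,CL}. The semi-bundles are the new case. Our proof uses neither these results nor \cite{CM}.
\item Some hypothesis on $\xi$ is needed in Theorem \ref{thm:main}. Links of cusp singularities are universally tight torus bundles, and they have infinitely many minimal strong fillings \cite{KO}.
\item We use weak fillings because the pieces of a strong filling need not be strong. This was observed by Min; see the introduction of \cite{CM}. For rational homology spheres, which include all Sol semi-bundles, weak and strong fillings have the same deformation classes.
\item One would like Theorem \ref{thm:graph} for all tight contact structures on graph manifolds. We do not prove this. In particular, structures of negative twisting on non-Haken Nil manifolds are not covered. We also do not determine when two entries of a list give the same filling.
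\end{enumerate}
\end{remark}

\subsection{Strategy}
Our starting point is that a mixed torus has a neighborhood with a circle symmetry. The quotient is an annulus, and the Legendrian orbits lie over a circle which bounds a disk. We allow this disk to contain a cone point, and call the resulting region a \emph{mixed block}. Cone points of order two account for the Klein bottles mentioned above.

In Section \ref{sec:split} we show that every weak filling splits along a torus inside a given mixed block. We collapse the orbits over the disk, and fill by holomorphic disks as in Eliashberg's treatment of connected sums \cite{El90}. Undoing the collapse turns the disks into annuli, which sweep out the round handle. Removing circle orbits from the boundary in this way is close to the capping constructions of Wendl \cite{We} and Lisi--Van Horn-Morris--Wendl \cite{LVW}. When there is a cone point, the filling determines on which side of it the splitting torus passes.

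In Section \ref{sec:proofs} we show that a tight structure of zero twisting is assembled from pieces with circle symmetry. We then split along mixed blocks until what remains is universally tight. Section \ref{sec:examples} gives examples.

\section{Background}\label{sec:background}

Contact structures are positive and cooriented. Neither a contact manifold nor a filling is assumed to be connected.

\subsection{Weak fillings and round handles}\label{sec:weak}
Two weak fillings are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path of pairs $(\omega_s,\xi_s)$ with $\omega_s|_{\xi_s}>0$. Let $X$ positively span the kernel of $\omega|_M$; its flow lines are the \emph{characteristics} of $M$. For $\xi=\ker\alpha$, the condition $\omega|_\xi>0$ says that $\alpha(X)>0$. We allow convex corners. Rounding a corner replaces $X$ by positive combinations of its values on the two faces, and so preserves this condition.

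Suppose that $\omega|_M$ is exact near a compact set $U\subset M$. Attach a long collar $[0,t_0]\times M$ with the form $\omega|_M+d(t\alpha)$, and slowly cut off a primitive of $\omega|_M$ near $U$. This deforms the filling so that, over $U$, it ends in an arbitrarily long piece of the symplectization \cite{El04,NW}. We then call it \emph{standard over $U$}. The construction works in families.

A \emph{round symplectic 1-handle} \cite{Av} is $[-\eta,\eta]_w\times D^2_{(v,p)}\times S^1_\theta$ with the Liouville form
\begin{equation}\label{eq:handle}
\lambda_H=p\,d\theta-w\,dv-2v\,dw .
\end{equation}
The Liouville field is $p\,\partial_p-w\,\partial_w+2v\,\partial_v$, and the faces $\{w=\pm\eta\}$ are standard neighborhoods of Legendrian knots. To attach the handle to a weak filling along an oriented two-component Legendrian link, we first make the filling standard near the link. The deformation class of the result depends only on that of the filling. In particular, reductions in the sense of Section \ref{sec:intro} can be composed.

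\subsection{Invariant contact structures}\label{sec:invariant}
Let $Y\to B$ be a Seifert fibration of an oriented 3-manifold. A contact structure is \emph{invariant} if it is preserved by rotation of the fibers. This rotation is only locally defined if $B$ is nonorientable. An invariant contact form is locally $\alpha=f\,d\theta+\beta$, and the contact condition is
\begin{equation}\label{eq:contact}
f\,d\beta+\beta\wedge df>0 .
\end{equation}
The \emph{dividing set} $\Gamma=\{f=0\}\subset B$ is a multicurve missing the cone points. The fibers over $\Gamma$ are Legendrian, and their contact framing is the fibration framing.

A \emph{region} is a component of $B$ cut open along $\Gamma$. Regions are orientable, since $f$ orients their fibers. A \emph{disk region} is a region which is a disk with at most one cone point and whose boundary lies on $\Gamma$.

The solid torus and $T^2\times I$ carry $T^2$-actions, and $N$ inherits a local $T^2$-action from its double cover $T^2\times I$. A contact structure preserved by such an action is \emph{toric}. The restrictions of a toric contact form to the orbits are linear forms on $H_1(T^2;\R)$, which rotate monotonically. On a solid torus they start from a form vanishing on the meridian, and a rotation through $\pi$ produces an overtwisted disk. Thus a tight toric structure on a union of two solid tori has total rotation at most $\pi$. It is then $S^3$, the link of a cyclic quotient singularity, or $S^1\times S^2$ \cite{Le}, and so it is elementary. An invariant structure is always toric near a torus lying over a circle that misses $\Gamma$.

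\begin{lemma}\label{lem:invariant}
Let $\xi$ be invariant on a compact connected $Y$, with $\Gamma\cap\partial B=\emptyset$.
\begin{enumerate}[label=(\alph*)]
\item The invariant contact forms with a given $f$ form a convex set. Hence $\xi$ is determined, up to invariant isotopy, by $\Gamma$, the signs of $f$ and its germ along $\partial Y$.
\item Suppose that the fibers are tangent to a local $T^2$-action preserving $\xi$ near $\partial Y$, and that the preimage of $\Gamma$ is a union of orbits. Then $\xi$ is invariantly isotopic, rel boundary, to a toric structure.
\item If a disk region is adjacent to an annulus without cone points whose other boundary circle also lies on $\Gamma$, then $\xi$ is overtwisted.
\item If $\Gamma\ne\emptyset$ and there is no disk region, then $\xi$ is universally tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is due to Lutz \cite{Lu}, and holds because \eqref{eq:contact} is linear in $\beta$. For (b), rescale so that $f$ is $T^2$-invariant, average $\alpha$, and apply (a). In (c) we obtain from (b) a toric solid torus in which $\alpha$ vanishes twice on the fiber, so the rotation exceeds $\pi$.

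In (d), every region has nonpositive orbifold Euler characteristic. A finite cover of $Y$ is therefore a circle bundle over an orientable surface other than $S^2$, with no disk region. At each boundary component, continue the toric rotation through one more dividing curve and close up the base with a one-holed torus. Giroux's criterion \cite[\S4]{Gi01} says that an invariant structure over a closed orientable surface other than $S^2$ is universally tight if no region is a disk.
\end{proof}

We also use Colin's gluing theorem \cite{Co}: a contact manifold is universally tight if it can be cut along disjoint incompressible pre-Lagrangian tori into universally tight pieces.

\subsection{Convex tori}\label{sec:convex}
We need the following facts from \cite{Gi00,Gi01,Ho1,Ho2} about tight contact manifolds with convex boundary. By Giroux flexibility, we give each convex torus a characteristic foliation that is invariant under rotation in the direction of its dividing curves.

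\begin{enumerate}[label=(C\arabic*)]
\item On a circle bundle over a compact surface with nonempty boundary, if the boundary dividing curves are fibers, then the structure is isotopic rel boundary to an invariant one.
\item If the two boundary slopes of $T^2\times I$ differ, then it is a stack of basic slices together with two outer layers, each having equal slopes on its two sides.
\item A basic slice is a toric $T^2\times I$ whose boundary tori have been slightly perturbed. Each perturbation is invariant in the direction of the resulting dividing curves.
\item A solid torus is the union of a standard neighborhood of a Legendrian core and a thickened torus. If each boundary dividing curve meets the meridian twice, the core can be chosen so that (C2) gives a single basic slice.
\end{enumerate}

Fact (C1) is usually stated for an orientable base, but its proof does not need this. One cuts along convex vertical annuli with Legendrian boundary. Their dividing curves are fibers, by tightness, so they have invariant neighborhoods. What remains is a solid torus with longitudinal dividing curves. A tight structure on it is determined by the dividing set of a meridian disk, and so agrees with the invariant structure having that dividing set.

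\section{Splitting along mixed blocks}\label{sec:split}

\begin{definition}
A \emph{mixed block} in $(M,\xi)$ is a compact submanifold $U$ with a fixed-point-free circle action preserving $\xi$, such that:
\begin{itemize}
\item the base $B$ is an annulus with at most one cone point;
\item the dividing set is a single circle $\Gamma$, which bounds a disk $R_-$ containing the cone point, if there is one.
\end{itemize}
The other region $R_+$ is a pair of pants. We orient the fibers so that $f<0$ inside $R_-$.
\end{definition}

Fix an arc $\gamma\subset R_+$ from $\Gamma$ to itself which separates the two components of $\partial B$. Let $a\subset R_-$ be an arc with the same endpoints that misses the cone point. There are at most two such arcs up to isotopy. Let $T_a$ be the torus over $\gamma\cup a$, and let $\sigma\in H_1(T_a)$ be the class of a section.

Cut $M$ along $T_a$, and glue in two standard neighborhoods of Legendrian knots, with meridians $\pm\sigma$ and with the fibers as dividing curves. We call the result a \emph{splitting} of $(M,\xi)$ along $U$. In the base, we have cut along $\gamma\cup a$ and added two disks, each crossed by one dividing arc. So $U$ is replaced by two invariant solid tori $U_1,U_2$, each with one dividing circle. By Lemma \ref{lem:invariant}(a), the splitting depends only on $a$ and $\sigma$. A round 1-handle attached along the two Legendrian knots restores $(M,\xi)$.

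\begin{theorem}\label{thm:split}
Let $U$ be a mixed block in a closed contact manifold $(M,\xi)$. Then only finitely many splittings along $U$ are tight, and $(M,\xi)$ reduces to the list of these splittings.
\end{theorem}

When there is no cone point this is the theorem of \cite{CM}, up to deformation; see the remark after Proposition \ref{prop:symmetric}.

\begin{proof}
We first prove finiteness. By Lemma \ref{lem:invariant}(b), each $U_i$ is toric. Orient its meridian $\mu_i$ so that $\alpha(\mu_i)>0$ just off the core. Tightness forces $\alpha(\mu_i)>0$ on $\partial U_i$. The linear form $\alpha|_{\partial U_i}$ is independent of the splitting and positive on the fiber. The bases of $U_1$ and $U_2$ induce opposite orientations on $\gamma\cup a$. Hence adding a fiber to $\sigma$ adds a positive multiple of the fiber to one $\mu_i$ and a negative multiple to the other. For each $a$, the two inequalities leave finitely many $\sigma$.

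Now let $(W,\omega)$ be a weak filling. Since fillable structures are tight, it suffices to obtain $W$, up to deformation, by attaching the round handle to a weak filling of some splitting.

\medskip\noindent\emph{Step 1: shaping the boundary.}
Let $V\subset U$ be the solid torus over a slight enlargement of $R_-$. We may take it to be toric. Let $k$ be the order of the cone point, with $k=1$ if there is none. Modulo $\Z/k$, the symplectization of $V$ has action-angle coordinates $(h,\phi,p,\theta)$ and Liouville form $h\,d\phi+p\,d\theta$. Here $\partial_\theta$ generates the circle action, $p$ is its moment map, and the $\phi$-circles collapse at $h=0$. The point $(h,p)$ ranges over a sector from the negative $p$-axis to slightly beyond the positive $h$-axis.

Make $W$ standard over $V$. After rescaling, and for small $\epsilon>0$, we may arrange that the boundary over $V$ consists of
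\[
F_-=\{p=-\epsilon,\ h\le1\},\qquad F_0=\{h=1,\ |p|\le\epsilon\},
\]
and an adjacent part of $\{p=\epsilon,\ h\le 1\}$. Write $F_+$ for the closure of $U\setminus(F_-\cup F_0)$, and identify $F_\pm/S^1$ with $R_\pm$. If $\omega$ is exact on $U$, we make $W$ standard over all of $U$, with $p=\epsilon$ on all of $F_+$. Step 3 will show that this is always the case.

Collapse the circle orbits in $F_-$, as in a symplectic cut. The face $F_-$ becomes a symplectic disk $\Delta\cong R_-$. In the coordinates
\[
z_1=\sqrt{2h}\,e^{i\phi},\qquad z_2=\sqrt{2(p+\epsilon)}\,e^{i\theta},
\]
a neighborhood of $\Delta\cup F_0$ is part of $\C^2/(\Z/k)$, and $\Delta=\{z_2=0\}$. If $k>1$, resolve the singular point, changing the K\"ahler form only near it. Call the resulting symplectic manifold $\overline W$.

For small $\delta>0$, the neighborhood $A=\{1-\delta<h\le1\}$ of $F_0$ in $\overline W$ is fibered by the disks $\{z_1=\mathrm{const}\}$. We call these the \emph{standard disks}. Choose a tame almost complex structure $J$ on $\overline W$ such that:
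\begin{itemize}
\item near $\Delta$ and the exceptional curves, $J$ is the given complex structure;
\item the projection $\pi=z_1^k\colon A\to\C$ is holomorphic;
\item $J$ preserves $\xi$ along $\partial\overline W\setminus F_0$.
\end{itemize}
Along $F_+\cap A$ the last two conditions determine $J$ on $\xi$, and setting $J\partial_p=c\,\partial_\theta$ with $c$ large makes it tame. The local choices can be joined, because the tame structures making $\pi$ holomorphic form a contractible space \cite{Go}. We choose $J$ generically in the remaining interior region.

The boundary away from $F_0$ is strictly $J$-convex. By the maximum principle, nonconstant holomorphic spheres miss both $A$ and $\partial\overline W$.

\medskip\noindent\emph{Step 2: filling by disks.}
Extend $\gamma=\gamma_0$ to parallel arcs $\gamma_y\subset R_+$, for small $|y|$. We take $\phi$ to be constant on each end of each arc, with $d\phi=\pm dy$ there. Let $L_y\subset F_+$ be the annulus over $\gamma_y$. It is totally real, and its characteristic foliation consists of arcs running from end to end. Trivialize the circle bundle over the strip so that $\theta$ is constant on the leaves in $L_0$.

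By the Hopf lemma, a nonconstant holomorphic disk with boundary in the interior of $L_0$ has boundary positively transverse to $\xi$. It therefore winds positively in $\theta$. If it winds once, it is embedded near its boundary, and in particular it is simple.

For such a disk $u$, let $u\cdot u$ be its intersection number with a copy whose boundary is pushed to $L_y$, $y\ne0$. The adjunction formula reads
\begin{equation}\label{eq:adjunction}
u\cdot u=\tfrac12\mu(u)-1+2\operatorname{sing}(u).
\end{equation}
Here the Maslov index $\mu(u)$ is even, and $\operatorname{sing}(u)\ge0$ vanishes exactly when $u$ is embedded. The moduli space of unparametrized disks has expected dimension $\mu(u)-1$. Standard disks have $\mu=2$ and $u\cdot u=0$.

Let $\mathcal M$ be the component of the moduli space of disks with boundary on $L_0$ that contains the standard disks at one end of $\gamma$. By \eqref{eq:adjunction}, its members are embedded and have normal Maslov index zero. They are therefore regular \cite{HLS}.

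Each $u\in\mathcal M$ has intersection number zero with the standard disks whose boundaries miss $L_0$, and so is disjoint from them. If $u$ meets $A$, then $\pi\circ u$ takes values in two arcs. Being holomorphic, it is locally constant, and $u$ is standard. Thus the nonstandard members of $\mathcal M$ stay away from $F_0$ and from $\partial L_0$.

We claim that $\mathcal M$ is compact. The area of $u\in\mathcal M$ differs from that of a standard disk by the integral of $\omega$ over a subannulus of $L_0$, so it is bounded. In a Gromov limit the winding numbers add up to one. Hence the limit has exactly one nonconstant disk $u'$, and possibly some spheres, of total class $S$. As above, $u'$ is standard or misses $A$. It is regular, by genericity in the second case. So $\mu(u')\ge2$, and \eqref{eq:adjunction} gives $u'\cdot u'\ge0$.

Let $D$ be a standard disk with boundary on $L_y$, $y\neq0$. It is a push-off of the class $u'+S$. We have $D\cdot(u'+S)=0$, and $D\cdot S=0$ because spheres miss $A$. Therefore
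\[
0=D\cdot u'=u'\cdot u'+S\cdot u' .
\]
If spheres were present, one of them would meet $u'$, and the right side would be positive. So no bubbling occurs, which proves the claim.

It follows that $\mathcal M$ is an interval joining the standard disks at the two ends of $\gamma$. By regularity it extends to a family $u_{\tau,y}$ with boundary on $L_y$, for $\tau\in[0,1]$ and small $|y|$. The disks with $\tau$ near $0$ or $1$ are standard.

A nonzero tangent vector to this family gives a section of the normal bundle in the kernel of a Cauchy--Riemann operator. If its $y$-component vanishes, the section satisfies a totally real boundary condition of Maslov index zero. Otherwise it is nonzero along the boundary, with winding number zero. In either case it has no zeros. So the family foliates a neighborhood of each of its members.

Two distinct members $u,u'$ of $\mathcal M$ are disjoint. Otherwise $u$ would have an isolated interior intersection with a leaf near $u'$. This would persist to a leaf with $y\ne0$, contradicting $u\cdot u=0$. After shrinking the range of $y$, the family therefore foliates an embedded tube.

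By positivity of intersections, each leaf misses the exceptional curves and meets $\Delta$ exactly once, transversely. For $y=0$ these points trace out an embedded arc $a\subset R_-$ missing the cone point.

\medskip\noindent\emph{Step 3: making the leaves invariant near the boundary.}
Undo the resolution. The leaves are still holomorphic, hence symplectic. Near $\Delta$ they are graphs $z_1=g(z_2)$ of holomorphic functions. Replace $g$ by
\[
g(0)+c(|z_2|/r)\bigl(g(z_2)-g(0)\bigr),
\]
where $c$ is nondecreasing, vanishes near $0$ and equals $1$ beyond $1$. The linear part of $g$ contributes nonnegatively to the area form of the new graph, and the remainder contributes $O(r)$. For small $r$ we again have a foliation by symplectic disks, now circle invariant near $\Delta$.

Undoing the collapse gives a tube $Q\subset W$ foliated by symplectic annuli. The leaves with $y=0$ sweep out a solid torus bounded by $T_a$. Since $T_a$ generates $H_2(U;\R)$, the form $\omega$ is exact on $U$. So $W$ was made standard over all of $U$ in Step 1.

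Let $x$ be a coordinate along the arcs $\gamma_y$. Near the part of $F_+$ over the strip there are equivariant coordinates in which $\omega$ is the sum of $dp\wedge d\theta$ and an area form in $(x,y)$. We choose them to extend the product structure near $F_0$. The leaves are graphs over $(p,\theta)$, and each ends on a curve $x=x_0(\theta)$ with $y$ constant.

Push $F_+$ slightly outward, to $p=\epsilon'$. Continue each leaf through the new layer by keeping $y$ constant and interpolating linearly from $x_0(\theta)$ to $x_0(0)$. The new parts are symplectic, since $y$ is constant on them. The symplectic condition on a graph is affine in its $p$-derivative, so smoothing the crease at $p=\epsilon$ preserves it. The leaves are now circle invariant near both ends.

We can therefore choose coordinates $(\tau,y,p,\theta)$ on $Q$, with $-\epsilon\le p\le\epsilon'$, such that the leaves are the level sets of $(\tau,y)$. Near $Z:=Q\cap\partial W$ we require that $\partial_\theta$ generate the circle action and that $p$ be its moment map. For $\tau$ near $0$ and $1$ we use the given $(p,\theta)$, up to constants in $\theta$. The only obstruction is a power of the Dehn twist of the annulus, and it is removed by changing the trivialization of the circle bundle along $a$. Let $\sigma$ be the class of $\{\theta=\mathrm{const}\}$ in $T_a=Z\cap\{y=0\}$.

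\medskip\noindent\emph{Step 4: straightening the symplectic form.}
As $H^2(Q;\R)=0$, we have $\omega-dp\wedge d\theta=d\zeta$ on $Q$. Near $Z$, the left side is invariant and vanishes on $\partial_\theta$. We normalize $\zeta$ in three steps.
\begin{itemize}
\item Near $Z$ it differs from its circle average by an exact form, so we may take it to be invariant there.
\item Then $\zeta(\partial_\theta)$ is constant near $Z$. Subtracting a multiple of $d\theta$ makes it zero.
\item On each component of $Q\cap F_0$ it now restricts to the differential of an invariant function. Subtracting another exact form makes these restrictions zero.
\end{itemize}

Choose the sign of $y$ so that $\omega\wedge dy\wedge d\tau>0$. Let $\chi(y)$ and $\rho(y)$ be cutoff functions, with $\chi=1$ on the support of $\rho$ and $\rho=1$ near $0$. For $s\in[0,1]$, consider first $\omega+sK\chi\,dy\wedge d\tau$, and then
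\[
\omega+K\chi\,dy\wedge d\tau-s\,d(\rho\zeta).
\]
The first path is symplectic for every $K>0$. On each leaf, the second restricts to a convex combination of $\omega$ and $dp\wedge d\theta$. By Thurston's argument it is symplectic for large $K$.

All these forms have moment map $p$ near $Z$, and they have the same restriction to $F_0$. Thus the characteristics of the boundary never change: they are the fibers on $F_\pm$ and the $\phi$-circles on $F_0$. We have a deformation of weak fillings. Put $w=y$ and $v=K(\tau-\frac12)$. Near $\{y=0\}$ the final form is
\[
dp\wedge d\theta+dw\wedge dv=d\lambda_H .
\]

\medskip\noindent\emph{Step 5: adjusting the contact structure.}
The Liouville field of $\lambda_H$ points out of $W$ along $Z$. So $\lambda_H$ restricts, near $T_a$, to an invariant contact form with $f=p$. We extend this to an invariant contact form $\alpha_1$ on $U$, with $f=p$, which agrees with the original form $\alpha$ near $\partial U$.

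On $F_0$ take $\alpha_1=p\,d\theta+b(\phi)\,d\phi$, where $b>0$ is prescribed only near the two ends of $\gamma$. Over each component of $R_+\setminus\gamma$ and of $R_-\setminus a$, we need a multiple of a connection form, with curvature of the correct sign and with prescribed boundary values. By Stokes' theorem it exists provided that the boundary integral is large enough. Each of these components borders an arc of $\Gamma$, and we take $b$ large on both such arcs.

By Lemma \ref{lem:invariant}(a), the linear path from $\alpha$ to $\alpha_1$ consists of contact forms. They are all positive on the characteristics. After this last deformation, $Q\cap\{|w|\le\eta\}$ is the round handle \eqref{eq:handle}, for small $\eta$. Its complement is a weak filling of the splitting determined by $a$ and $\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:graph}}\label{sec:proofs}

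\subsection{Symmetric decompositions}

\begin{definition}
A \emph{symmetric decomposition} of $(M,\xi)$ cuts $M$ along disjoint tori into Seifert fibered pieces, such that:
\begin{itemize}
\item on each piece $\xi$ is invariant, with a nonempty dividing set that misses the boundary of the base;
\item each cutting torus is an orbit in a toric neighborhood, and the adjacent circle actions are subgroups of the torus action.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:symmetric}
A tight contact manifold of zero twisting has a symmetric decomposition.
\end{proposition}

\begin{proof}
Let $Y$ be one of the given Seifert pieces. Legendrian push-offs provide as many parallel Legendrian fibers as we like, all with the fibration framing. Choose disjoint vertical tori, one parallel to each boundary component and one around each singular fiber. If there are none of either, choose one around a regular fiber. Arrange that each torus contains one of the Legendrian fibers, and make it convex. Its dividing curves are then fibers. These tori bound a circle bundle in $Y$, on which $\xi$ is invariant by (C1).

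In each solid torus that was cut off, choose a standard neighborhood of a Legendrian core. It is invariant for a longitudinal fibration. The rest of $M$ consists of thickened tori. If one of these has equal boundary slopes, it is invariant by (C1), and we merge it with its neighbors. Otherwise we apply (C2), and merge the two outer layers with their neighbors.

Now $M$ is a union of invariant pieces and basic slices. Using (C3), cut each basic slice along a torus orbit in its middle. Each half is invariant in the direction of the dividing curves on its convex boundary, and its dividing set is a single arc with ends on that boundary. Gluing across all the convex tori gives a symmetric decomposition whose cutting tori are the middle orbits.
\end{proof}

\begin{remark}
Two adjacent basic slices give a piece over an annulus with one dividing circle. If the circle is essential, the piece is toric by Lemma \ref{lem:invariant}(b), and the slices have the same sign. So every mixed torus lies in a mixed block without a cone point.
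\end{remark}

If a symmetric decomposition has no disk region, then no piece is a solid torus, and all the cutting tori are incompressible. Lemma \ref{lem:invariant}(d) and Colin's theorem give the following.

\begin{lemma}\label{lem:ut}
A contact manifold with a symmetric decomposition having no disk region is universally tight. \qed
\end{lemma}

Call a symmetric decomposition \emph{reduced} if each piece containing a disk region is toric, and is a solid torus, a union of two solid tori, or a union of a solid torus and $N$.

\begin{lemma}\label{lem:reduce}
A tight contact manifold with a symmetric decomposition reduces to a finite list of tight manifolds with reduced symmetric decompositions. These have the same cutting tori, and their bases arise by cutting the given bases along circles and capping with disks. If every component of the given manifold contains a disk region, the same holds for each manifold in the list.
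\end{lemma}

\begin{proof}
For a region $R$, let $\kappa(R)$ be minus the Euler characteristic of $R$ with its cone points deleted. We induct on $\sum_R\max(\kappa(R),0)$.

Suppose that a disk region $R_-$ is adjacent to a region $R$ with $\kappa(R)\ge1$. Choose an arc $\gamma\subset R$ from $\partial R_-$ to itself which does not cut off a disk without cone points. Since $R$ is orientable, the preimage of a neighborhood of $R_-\cup\gamma$ is a mixed block. Apply Theorem \ref{thm:split}.

In each splitting, $R$ is cut along $\gamma$ and $R_-$ is replaced by two disk regions, one on each side. The sum drops by one. The decomposition remains symmetric, and each new component contains a disk region.

Now suppose that there is no such pair, and let $R_-$ be a disk region. There are three cases.
\begin{itemize}
\item Its boundary doubly covers a one-sided dividing curve. Then the piece is a union of a solid torus and $N$.
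\item Its neighbor is a disk region. Then the piece is a union of two solid tori.
\item Its neighbor is an annulus without cone points. By Lemma \ref{lem:invariant}(c), the other boundary circle of the annulus bounds the base, so the piece is a solid torus.
\end{itemize}
In each case the piece is toric by Lemma \ref{lem:invariant}(b).
\end{proof}

The manifold $N$ has two Seifert fibrations. One has base a disk with two cone points of order two, and we call its fiber $\ell_+$. The other has base a M\"obius band, and we call its fiber $\ell_-$. The deck involution of the double cover $\partial N$ of the Klein bottle acts on homology by $\ell_\pm\mapsto\pm\ell_\pm$.

\begin{lemma}\label{lem:prism}
A tight toric structure on a union of a solid torus and $N$ reduces to a finite list of disjoint unions of elementary manifolds.
\end{lemma}

\begin{proof}
The double cover is a toric union of two solid tori. On the torus over the Klein bottle, $\alpha$ is invariant under the deck involution, so it vanishes on $\ell_-$.

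Suppose first that $\alpha(\ell_+)$ does not vanish on any orbit between the Klein bottle and the core of the solid torus. Then the total rotation in the double cover is at most $\pi$. If it equals $\pi$, our manifold is the tight $\RP^3\#\RP^3$. Otherwise the cover is the link of $\C^2/G$, with $G$ cyclic and possibly trivial. The deck involution is then induced by a unitary map exchanging the coordinate axes, so our manifold is elementary.

Suppose instead that $\alpha(\ell_+)$ vanishes on such an orbit. By tightness this happens only once, and $\ell_+$ is not the meridian. The circle action generated by $\ell_+$ has no fixed points, and its base is a sphere with one dividing circle. One side is a disk region, and the other is a disk with two cone points. An arc separating these two points determines a mixed block. Each tight splitting along it has two components, each a toric union of two solid tori, and these are elementary. Apply Theorem \ref{thm:split}.
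\end{proof}

\subsection{Graph manifolds}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By Proposition \ref{prop:symmetric}, it suffices to treat tight manifolds with a symmetric decomposition. We induct on the number of cutting tori. By Lemma \ref{lem:reduce}, we may assume that the decomposition is reduced.

Suppose that some piece $V$ is a solid torus. It contains a disk region, so it is toric. The fiber of the neighboring piece is not the meridian of $V$. If it were, a vertical annulus and a meridian disk would form an overtwisted disk bounded by a Legendrian fiber of the neighbor. So the circle action of the neighbor extends over $V$ as a Seifert fibration preserving $\xi$. This removes a cutting torus, and induction applies.

If no piece is a solid torus, consider the components of $M$ one at a time. A component without disk regions is universally tight by Lemma \ref{lem:ut}. Any other component is a closed toric piece. It is elementary, or else Lemma \ref{lem:prism} applies to it. Elementary manifolds are universally tight.
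\end{proof}

\subsection{Torus bundles and semi-bundles}

\begin{lemma}\label{lem:klein}
Every tight contact structure on a torus bundle or semi-bundle has zero twisting.
\end{lemma}

\begin{proof}
For a torus bundle, cut along a fiber. Make a parallel torus convex, and Legendrian realize a curve parallel to its dividing curves. Then fiber $T^2\times I$ in the direction of this curve.

For a semi-bundle, consider the Klein bottle $\Sigma$ in one copy of $N$. Isotope it so that a two-sided nonseparating curve $\ell\subset\Sigma$ is Legendrian, with negative twisting relative to $\Sigma$. Put $\Sigma$ in standard convex form near $\ell$, with transverse contact vector field $\nu$.

The annulus $\Sigma\setminus\ell$ is two-sided. By \cite[Proposition 3.1]{Ho1}, after a perturbation away from its ends it has a transverse contact vector field which equals $\nu$ at one end and $-\nu$ at the other. So $\Sigma$ has a transverse contact vector field defined up to sign.

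Flowing for a short time in both directions gives a convex torus which doubly covers $\Sigma$. Its dividing set is pulled back from $\Sigma$, and is nonempty and essential by tightness. Its slope is thus invariant under the deck involution, so it is that of $\ell_+$ or $\ell_-$. Legendrian realization gives the required fiber for one of the two fibrations of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:symmetric} to the pieces of Lemma \ref{lem:klein}. All singular fibers have order two. By (C4) we need only one basic slice around each of them. The resulting solid torus piece has one dividing circle, so it is toric, and we absorb it into its neighbor. We obtain a symmetric decomposition in which every base has orbifold Euler characteristic zero.

Since $\xi$ is virtually overtwisted, Lemma \ref{lem:ut} provides a disk region. Apply Lemma \ref{lem:reduce}, and let $M'$ be a component of a manifold in the resulting list. Cutting along circles and capping keeps the orbifold Euler characteristic of every base nonnegative. So each piece of $M'$ with boundary is a solid torus, $T^2\times I$ or $N$.

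The component $M'$ contains a disk region. Either it is a single closed toric piece, or it is a chain which starts with a solid torus, continues through copies of $T^2\times I$, and ends with a solid torus or $N$. In a piece of this chain without disk regions, each dividing curve is boundary parallel or is the core of a M\"obius band. Such a piece is toric by Lemma \ref{lem:invariant}(b), and the other pieces are toric because the decomposition is reduced.

Thus $M'$ is a tight toric union of a solid torus with a solid torus or with $N$. In the first case it is elementary, and in the second Lemma \ref{lem:prism} applies. This proves (A).

For (B), recall that minimality is preserved by deformation. So a minimal filling of $(M,\xi)$ is built from a minimal filling $W'$ of a union of elementary manifolds. Each elementary manifold is an $L$-space or is planar. Hence every component of $W'$ has connected boundary \cite{OS,Et}.

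Weak fillings of rational homology spheres deform to strong ones, as in Section \ref{sec:weak}. An elementary manifold therefore has finitely many minimal weak fillings up to diffeomorphism, by \cite{El90,Li,BO}. Its mapping class group is finite, so there are also finitely many ways, up to isotopy, to identify it with the boundary of such a filling. Part (B) now follows from (A).
\end{proof}

\section{Examples}\label{sec:examples}

Consider an invariant structure over a sphere made of two disk regions. It is toric, and the sign of the rational Euler number $e$ of the fibration decides whether its total rotation exceeds $\pi$. We normalize this sign so that the structure is tight exactly when $e\ge0$. Euler numbers add under splitting.

\begin{example}
Suppose that $M$ contains a copy of $N$ on which $\xi$ is invariant in the direction $\ell_+$, with a single dividing circle around one of the two cone points. The double cover of $N$ contains a mixed torus, which projects to the Klein bottle. Let $\gamma$ enclose the other cone point.

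A splitting replaces $N$ by a solid torus, and creates a new closed component of Euler number $e$. The two choices of the arc $a$ behave differently.
\begin{itemize}
\item If $\gamma\cup a$ encloses both cone points, then $T_a$ is parallel to $\partial N$ and $e\in\Z$.
\item If it encloses only one, then $T_a$ bounds a solid torus in $N$ and $e\in\frac12+\Z$.
\end{itemize}
With suitable orientations, the meridian of the new solid torus is a multiple of $\ell_--e\,\ell_+$. So the tight splittings are among those with
\[
e\in\tfrac12\Z,\qquad 0\le e<\frac{\alpha(\ell_-)}{\alpha(\ell_+)}\Big|_{\partial N}.
\]
\end{example}

\begin{example}
Let $M_e$ be the Seifert fibered space of Euler number $e\in\Z$ over a sphere with four cone points of order two. It is a torus semi-bundle. Let $\xi$ be the invariant structure with a single dividing circle, around one cone point.

Splitting along two arcs separates the other three cone points and gives three toric components. One of them has two cone points and Euler number $e_0\in\Z$. The others have one cone point each, and Euler numbers $e_1,e_2\in\frac12+\Z$. We have $e_0+e_1+e_2=e$, and all three components are tight exactly when every $e_i\ge0$.

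It follows that $(M_e,\xi)$ has no weak filling for $e\le0$, and is strongly fillable for $e\ge1$. For $e=1$ the components must be $S^1\times S^2$, $S^3$ and $S^3$. Every minimal weak filling of $(M_1,\xi)$ is therefore obtained from $(S^1\times B^3)\sqcup B^4\sqcup B^4$, up to deformation, by attaching two round 1-handles.
\end{example}

\begin{thebibliography}{LVW}

\bibitem[Av]{Av} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).

\bibitem[BO]{BO} M. Bhupal and K. Ono, \emph{Symplectic fillings of links of quotient surface singularities}, Nagoya Math. J. 207 (2012).

\bibitem[Ch]{Ch} A. Christian, \emph{On symplectic fillings of virtually overtwisted torus bundles}, arXiv:1909.01262.

\bibitem[CL]{CL} A. Christian and Y. Li, \emph{Some applications of Menke's JSJ decomposition for symplectic fillings}, arXiv:2006.16825.

\bibitem[CM]{CM} A. Christian and M. Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings}, arXiv:1807.03420.

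\bibitem[CS]{CS} A. Christian and T. Shah, \emph{Mixed tori in contact surgery diagrams}, arXiv:2510.19580.

\bibitem[Co]{Co} V. Colin, \emph{Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999).

\bibitem[El90]{El90} Y. Eliashberg, \emph{Filling by holomorphic discs and its applications}, London Math. Soc. Lecture Note Ser. 151 (1990).

\bibitem[El04]{El04} Y. Eliashberg, \emph{A few remarks about symplectic filling}, Geom. Topol. 8 (2004).

\bibitem[Et]{Et} J. Etnyre, \emph{Planar open book decompositions and contact structures}, Int. Math. Res. Not. (2004).

\bibitem[ER]{ER} J. Etnyre and A. Roy, \emph{Symplectic fillings and cobordisms of lens spaces}, arXiv:2006.16687.

\bibitem[EM]{EM} B. Evans and L. Moser, \emph{Solvable fundamental groups of compact 3-manifolds}, Trans. Amer. Math. Soc. 168 (1972).

\bibitem[Gi00]{Gi00} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000).

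\bibitem[Gi01]{Gi01} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001).

\bibitem[Go]{Go} R. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004).

\bibitem[HLS]{HLS} H. Hofer, V. Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7 (1997).

\bibitem[Ho1]{Ho1} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).

\bibitem[Ho2]{Ho2} K. Honda, \emph{On the classification of tight contact structures II}, J. Differential Geom. 55 (2000).

\bibitem[KO]{KO} N. Kasuya and T. Oba, \emph{Every cusp singularity link admits infinitely many strong symplectic fillings}, arXiv:2607.01991.

\bibitem[Le]{Le} E. Lerman, \emph{Contact toric manifolds}, J. Symplectic Geom. 1 (2003).

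\bibitem[Li]{Li} P. Lisca, \emph{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem[LVW]{LVW} S. Lisi, J. Van Horn-Morris and C. Wendl, \emph{On symplectic fillings of spinal open book decompositions I}, arXiv:1810.12017.

\bibitem[Lu]{Lu} R. Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles de dimension trois}, Ann. Inst. Fourier 27 (1977).

\bibitem[NW]{NW} K. Niederkr\"uger and C. Wendl, \emph{Weak symplectic fillings and holomorphic curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem[We]{We} C. Wendl, \emph{Non-exact symplectic cobordisms between contact 3-manifolds}, J. Differential Geom. 95 (2013).

\end{thebibliography}
\end{document}
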